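\documentclass[12pt]{article}
\usepackage{times,amsfonts,amsmath,amsthm,fullpage,hyperref}

\def\tO{\tilde{O}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof for Near-Additive Shortest Paths\\ in Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a weighted undirected graph with $n$ vertices, $m$ edges and $s$ sources. Elkin, Gitlitz and Neiman \cite{EGN} proved that in time $\tO(mn^{1/k}+sn^{1+1/(2^k-1)})$ one can find, from every source $x$ to every vertex $y$, a path of length at most $(1+\eps)d(x,y)+\beta W(x,y)$. Here $\beta=(k/\eps)^{O(k)}$, and $W(x,y)$ is the largest weight along a shortest $x$--$y$ path.

We give a short proof of this theorem, of its parallel version, and of the emulator and spanner theorems behind them. A greedy packing replaces the random hierarchy, so all size bounds come from direct counting. The stretch bound comes from repeating one rerouting step, which has no case analysis and does not separate long distances from short ones. An appendix, not needed for these proofs, removes the factor $k$ from the base of $\beta$ in the centralized results.
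\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and non-negative weights, and let $d=d_G$ be its distance function. We assume that $G$ is connected, since components can be treated separately. For $x,y\in V$, let $W(x,y)$ be the least $W\ge0$ such that some shortest $x$--$y$ path has no edge heavier than $W$. Given a set $S$ of $s$ sources, the {\em almost shortest paths} problem, $(1+\eps,\beta W)$-ASP, asks for a path for each $(x,y)\in S\times V$ whose length $\hat d(x,y)$ satisfies
\begin{equation}\label{eq:goal}
d(x,y)\le \hat d(x,y)\le(1+\eps)\,d(x,y)+\beta\, W(x,y).
\end{equation}

\subsection{Centralized Setting}

Dijkstra's algorithm solves the problem exactly in time $\tO(ms)$. Cohen \cite{C00} and Elkin \cite{E01} came close to the trivial bound $m+ns$, but their additive error is proportional to the largest weight anywhere in $G$. The main theorem of Elkin, Gitlitz and Neiman \cite[Theorem~6]{EGN} attains the local guarantee (\ref{eq:goal}) and reports the paths, with
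\[
\text{running time }\ \tO\big(mn^{1/k}+sn^{1+1/(2^k-1)}\big)\qquad\text{and}\qquad\beta=(k/\eps)^{O(k)}.
\]
We reprove it as Theorem~\ref{thm:main}. Our only outside tools are Dijkstra's algorithm and the isolation lemma, which serves to break ties between shortest paths.

\subsection{Parallel Setting}

In the CRCW PRAM model, \cite[Theorem~7]{EGN} gives the same approximation in time $(\log n/\eps)^{O(k)}$, with work equal to the running time above. We reprove this as Theorem~\ref{thm:pram}. As in \cite{EGN}, the parallel hopsets of \cite{EN19} take the place of Dijkstra's algorithm. We need only their statement, whereas \cite{EGN} also adapts their construction.

\subsection{Spanners and Emulators}

A weighted graph $H$ on $V$ is a {\em $(1+\eps,\beta W)$-emulator} if $\hat d=d_H$ satisfies (\ref{eq:goal}) for all pairs. It is a {\em spanner} if it is also a subgraph of $G$. The combinatorial core of \cite{EGN} is its Theorems~1 and~2. They give an emulator with $O(kn+n^{1+1/(2^k-1)})$ edges and a spanner with $O(kn+n^{1+1/((4/3)^k-1)})$ edges, each with $\beta=O(k/\eps)^{k-1}$ for all $\eps$ at once. These are still the bounds listed in the recent tables of \cite{RS26}. Our Theorems~\ref{thm:emu} and~\ref{thm:span} give the same sizes with $\beta=48(38k/\eps)^{k-2}$.

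\subsection{Technical Overview}

The proof in \cite{EGN} uses the random hierarchy $V=A_0\supseteq\dots\supseteq A_k=\emptyset$ of Thorup and Zwick \cite{TZ06}. Its induction has two possible outcomes: a pair either has a good path in $H$, or is close to the next level. The inductive step cuts a shortest path into segments whose lengths are bounded from above and from below. In a weighted graph this works only for long paths, so short paths require a second lemma and a second iteration.

We keep track of a single route from $x$ to $y$, which is allowed to have {\em gaps}, meaning steps that $H$ does not provide. In round $i$ all gaps have their ends in $A_i$. We group the gaps by their position along the route, and replace each group with one detour through $A_{i+1}$. We never ask whether $H$ provides the detour. If it does not, then the middle step of the detour is a gap for the next round. The groups need no lower bound on their length, so weights and short paths require no special treatment.

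This argument needs just one property of $H$, stated in Lemma~\ref{lem:gap}. We obtain it by joining mutual near neighbors in $A_i$ and choosing $A_{i+1}$ by a greedy packing. All neighborhoods then have a fixed size. This removes the moment and concentration estimates from the size analysis, and it lets one Dijkstra search build a whole level. The emulator and the spanner also use the same rule for joining pairs. The half-bunches of \cite{EGN}, and the second stretch analysis that they call for, are not needed.

\subsection{Organization}

Section~\ref{sec:const} gives the construction. Section~\ref{sec:emu} bounds the stretch, Section~\ref{sec:span} the size of the spanner, and Section~\ref{sec:impl} the running time. Section~\ref{sec:asp} derives the two ASP theorems. Appendix~\ref{app} lowers $\beta$, and thereby also covers the emulators and spanners of stretch $3+\eps$ in \cite{EGN}. We do not revisit the side results of that paper on hopsets, distance oracles and purely additive all-pairs distances.

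\subsubsection{Bibliographical note}

Bridging the first and last bad pieces of a path through higher-level centers is an idea of \cite{EP04,TZ06}. Paths with missing edges are a theme of \cite{KP22}. Our packing is the Vitali covering argument, as used for density nets in \cite{CDG06}, and nearest-neighbor sets of growing size appear in the emulators of \cite{ASZ20}. Counting intersections of shortest paths is due to \cite{CE06}, and was applied to such hierarchies in \cite{P09,EP16,EGN,ES23}. Searching for the $b$ nearest sources is standard \cite{RTZ05,LP13}, and capping $b$ at about $n^\rho$ follows \cite{EN19,EGN}. Our contribution is the rerouting invariant and the construction that it permits.

Two later works have short arguments for related statements. The jumping lemma of Neiman and Shabat \cite{NS22} gives multiplicative stretch above~$3$. Kogan and Parter \cite{KP22} derive near-additive emulators from hopsets. That reduction leaves the two-outcome induction inside the hopset theorem \cite{EN19,HP19}. Used as a black box, it also does not control $W(x,y)$, since a hopset path may use edges of $G$ that lie off the shortest path.

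\section{Construction}\label{sec:const}

Fix integers $b_0,b_1,\ldots\ge2$ and put $A_0=V$. Level $i$ is built from $A_i$ as follows.

If $|A_i|<b_i$, put $A_{i+1}=\emptyset$, and $r_i(u)=\infty$ for all $u\in A_i$. Otherwise, for $u\in A_i$, let $N_i(u)$ consist of the $b_i$ vertices of $A_i$ nearest to $u$, with ties broken arbitrarily. Let $r_i(u)$ be the distance from $u$ to the farthest of them. Scan $A_i$ in non-decreasing order of $r_i$, and place $u$ in $A_{i+1}$ if $N_i(u)$ is disjoint from $N_i(v)$ for every $v$ placed there earlier.

The selected sets are disjoint, and each rejected set meets a selected one of no larger radius. Hence
\begin{equation}\label{eq:pack}
|A_{i+1}|\le |A_i|/b_i\qquad\text{and}\qquad d(u,A_{i+1})\le 2r_i(u)\ \text{ for all }u\in A_i .
\end{equation}

Two distinct vertices $u,v\in A_i$ form a {\em link} of level $i$ if
\[
d(u,v)<\min\{r_i(u),r_i(v)\}.
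\]
Fewer than $b_i$ vertices of $A_i$ are closer to $u$ than $r_i(u)$, so $u$ is in fewer than $b_i$ such links.

For each non-empty $A_i$, the graph $H$ contains a shortest-path forest $F_i$ that joins every vertex of $G$ to a nearest vertex of $A_i$, its {\em root}. For each link $u,v$, the emulator also contains an edge of weight $d(u,v)$, while the spanner contains a shortest $u$--$v$ path. In both versions $d_H\ge d$. Call a pair $u,v$ a {\em gap} if $d_H(u,v)>d(u,v)$.

\begin{lemma}\label{lem:gap}
If $u,v\in A_i$ form a gap, then there is $u'\in A_{i+1}$ such that $d(u,u')\le3d(u,v)$ and $u,u'$ is not a gap.
\end{lemma}
\begin{proof}
A gap is not a link, so $r_i(z)\le d(u,v)$ for some $z\in\{u,v\}$. By (\ref{eq:pack}), $d(u,A_{i+1})\le d(u,z)+2r_i(z)\le3d(u,v)$. Let $u'$ be the root of $u$ in $F_{i+1}$.
\end{proof}

It remains to choose the $b_i$. We will take $\lambda=1$ for emulators and $\lambda=3$ for spanners.

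\begin{lemma}\label{lem:par}
For an integer $k\ge1$, let $\gamma=1+1/\lambda$, $\nu=1/(\gamma^k-1)$ and $b_i=\lceil 2n^{\nu\gamma^i/\lambda}\rceil$. Then $A_k=\emptyset$, and $|A_i|\,b_i^\lambda\le 3^\lambda 2^{-i}n^{1+\nu}$ for all $i$.
\end{lemma}
\begin{proof}
As $\sum_{j<i}\gamma^j/\lambda=\gamma^i-1$, inequality (\ref{eq:pack}) gives $|A_i|\le2^{-i}n^{1-\nu(\gamma^i-1)}$. For $i=k$ this is less than~$1$. Multiplying by $b_i^\lambda\le3^\lambda n^{\nu\gamma^i}$ gives the second claim.
\end{proof}

\section{Near-Additive Emulators}\label{sec:emu}

The two lemmas of this section hold for both versions of $H$. A {\em route} $Q$ is any finite sequence of vertices. Its {\em steps} are the pairs of consecutive vertices. A step $u,v$ has length $d(u,v)$, and $|Q|$ is the total length of the steps. We call $Q$ an {\em $(i,L)$-route} if every step that is a gap has both ends in $A_i$ and length at most $L$.

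\begin{lemma}[Rerouting]\label{lem:route}
Let $L>0$ and $0<\delta\le1$. For every $(i,L)$-route $Q$ there is an $(i+1,19L/\delta)$-route with the same ends and length at most $(1+\delta)|Q|+12L$.
\end{lemma}
\begin{proof}
Lay $Q$ along the interval $[0,|Q|]$, and cover this interval by consecutive half-open windows of length $12L/\delta$. Group the gaps of $Q$ by the window in which they begin. There are at most $\delta|Q|/(12L)+1$ groups.

For each group, let $u$ be the start of its first gap and $v$ the end of its last gap. The portion of $Q$ from $u$ to $v$ has length $\ell\le12L/\delta+L$. These portions share no step, and together they contain all the gaps. Replace each portion by
\[
u,\ u',\ v',\ v,
\]
where $u',v'\in A_{i+1}$ are given by Lemma~\ref{lem:gap}. The two outer steps are not gaps, and have length at most $3L$ each. So the middle step has length at most $\ell+6L\le19L/\delta$, and the portion grows by at most $12L$. Summing over the groups proves the lemma.
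\end{proof}

\begin{lemma}\label{lem:stretch}
Suppose that $A_t=\emptyset$, where $t\ge2$. Then for all $0<\eps<1$ and $x,y\in V$,
\[
d_H(x,y)\le(1+\eps)\,d(x,y)+48\,(38t/\eps)^{t-2}\,W(x,y).
\]
\end{lemma}
\begin{proof}
Let $\delta=\eps/(2t)$, take any $L_0>W(x,y)$, and put $L_i=(19/\delta)^iL_0$. The shortest path that defines $W(x,y)$ is a $(0,L_0)$-route. Applying Lemma~\ref{lem:route} $t-1$ times turns it into a $(t-1,L_{t-1})$-route $Q$. Since $A_t=\emptyset$, Lemma~\ref{lem:gap} shows that $Q$ has no gaps. Therefore
\[
d_H(x,y)\le|Q|\le(1+\delta)^{t-1}\Big(d(x,y)+12\sum_{i=0}^{t-2}L_i\Big)\le(1+\eps)\,d(x,y)+48L_{t-2},
\]
where we used $(1+\delta)^{t-1}\le e^{\eps/2}\le1+\eps$. Now let $L_0$ decrease to $W(x,y)$.
\end{proof}

\begin{theorem}\label{thm:emu}
For every integer $k\ge2$, there is a graph with $O(kn+n^{1+1/(2^k-1)})$ edges that is a $(1+\eps,\beta W)$-emulator of $G$ for all $0<\eps<1$, with $\beta=48(38k/\eps)^{k-2}$.
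\end{theorem}
\begin{proof}
Level $i$ contributes at most $n+|A_i|b_i$ edges. Apply Lemma~\ref{lem:par} with $\lambda=1$, and Lemma~\ref{lem:stretch} with $t=k$.
\end{proof}

\section{Near-Additive Spanners}\label{sec:span}

For the spanner, only the edges remain to be counted. Give the edges of $G$ positive integer {\em keys} such that every pair $u,v$ has a unique shortest path $P_{uv}$ of least total key. Distinct powers of two will do. We use these paths for the links. By uniqueness, two of them that share two vertices also share the subpath between these vertices.

\begin{lemma}\label{lem:count}
The union of the paths $P_{uv}$, over all links of level $i$, has at most $n+|A_i|b_i^3$ edges.
\end{lemma}
\begin{proof}
Insert the paths in non-decreasing order of length. Suppose that $P_{uv}$ meets an earlier path $P_{xy}$ at a vertex $z$. Name the ends so that $u$ and $x$ are the ones nearer to $z$. Then
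\[
d(u,x)\le\tfrac12d(u,v)+\tfrac12d(x,y)\le d(u,v)<r_i(u).
\]
Given the new path, there are two choices for $u$, then fewer than $b_i$ for $x$, and then fewer than $b_i$ for $y$. So the new path meets at most $2b_i^2$ earlier paths.

Walk along the new path, and consider an edge that is not yet present, leading to a vertex $z$. If $z$ is on no earlier path, charge the edge to $z$. Over all insertions there are at most $n$ such charges. Otherwise charge the edge to an earlier path through $z$. Then $z$ is the first vertex of the walk on that path, or else the edge would belong to that path. So each insertion makes at most $2b_i^2$ charges of this kind, and there are at most $|A_i|b_i/2$ insertions.
\end{proof}

\begin{theorem}\label{thm:span}
For every integer $k\ge2$, there is a subgraph with $O(kn+n^{1+1/((4/3)^k-1)})$ edges that is a $(1+\eps,\beta W)$-spanner of $G$ for all $0<\eps<1$, with $\beta=48(38k/\eps)^{k-2}$.
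\end{theorem}
\begin{proof}
Level $i$ contributes at most $2n+|A_i|b_i^3$ edges. Apply Lemma~\ref{lem:par} with $\lambda=3$, and Lemma~\ref{lem:stretch} with $t=k$.
\end{proof}

\section{Efficient Implementation}\label{sec:impl}

To keep the keys short, draw them independently and uniformly from $\{1,\dots,n^6\}$. The isolation lemma \cite{MVV87} states that if $m$ elements receive independent uniform weights from $\{1,\dots,M\}$, then any fixed non-empty family of subsets has a unique lightest member with probability at least $1-m/M$. Apply it to the shortest paths of each pair. By a union bound, the keys are valid with probability at least $1-n^{-2}$.

\begin{lemma}\label{lem:time}
Level $i$ can be built in time $O(b_im\log n)$.
\end{lemma}
\begin{proof}
Let each vertex $z$ rank the vertices $a\in A_i$ by the length of $P_{az}$, then by its total key, and then by the name of $a$. Any vertex that precedes $a$ in the ranking at some vertex of $P_{az}$ also precedes it at $z$. So if $a$ is among the first $b_i$ at $z$, it is among the first $b_i$ all along $P_{az}$. We may therefore run Dijkstra's algorithm from all of $A_i$ with one common heap, and let each vertex accept and forward only the first $b_i$ distinct origins that reach it. This takes $O(b_im)$ heap operations.

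The search yields $N_i$, $r_i$ and the links. The greedy scan then takes time $O(nb_i+n\log n)$, and $F_i$ takes one ordinary Dijkstra search. For every origin $a$ accepted at $z$, we also know the next vertex from $z$ towards $a$. Trace the paths of the links along these pointers, and stop whenever a pair $(z,a)$ has been visited before. This takes $O(nb_i)$ steps in total.
\end{proof}

\begin{theorem}\label{thm:eff}
Let $k\ge1$ be an integer, let $0<\rho\le1$, and put $t=k+\lceil1/\rho\rceil$. In time $O(mn^\rho\log^2n)$ one can compute an emulator, and with high probability a spanner, of size $O(\min\{t,\log n\}\cdot n+n^{1+\nu})$. Here $\nu=1/(2^k-1)$ for the emulator and $\nu=1/((4/3)^k-1)$ for the spanner. Both satisfy (\ref{eq:goal}) for all $0<\eps<1$, with $\beta=48(38t/\eps)^{t-2}$.
\end{theorem}
\begin{proof}
Cap the non-decreasing sequence $b_i$ of Lemma~\ref{lem:par} at $\lceil2n^\rho\rceil$. The bounds on $|A_i|$ are unchanged up to and including the first capped level. From there on $b_i$ is constant, while $|A_i|$ shrinks by a factor of at least $2n^\rho$ per level. So the bound $|A_i|b_i^\lambda\le3^\lambda2^{-i}n^{1+\nu}$ persists, and $A_t=\emptyset$. As $b_i\ge2$, only $O(\log n)$ levels are non-empty. Now apply Lemmas~\ref{lem:stretch}, \ref{lem:count} and~\ref{lem:time}.
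\end{proof}

\section{Almost Shortest Paths}\label{sec:asp}

The main theorem of \cite{EGN} now follows.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ and every $0<\eps<1$, a randomized algorithm solves $(1+\eps,\beta W)$-ASP for $S\times V$ with high probability, with $\beta=(2k/\eps)^{O(k)}$, in time $\tO(mn^{1/k}+sn^{1+1/(2^k-1)})$. It returns the paths as one spanning tree of $G$ per source.
\end{theorem}
\begin{proof}
Build the spanner of Theorem~\ref{thm:eff} with $3k$ in place of $k$ and with $\rho=1/k$, so that $t=4k$. Since $(4/3)^3>2$, it has $\tO(n^{1+1/(2^k-1)})$ edges. Run Dijkstra's algorithm in it from each source.
\end{proof}

\subsection{PRAM Shortest Paths}

A {\em $(1+\eps,h)$-hopset} is a set of weighted edges whose addition shortens no distance, and gives every pair a $(1+\eps)$-approximate shortest path of at most $h$ edges. We use the following result of Elkin and Neiman \cite{EN19}.
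\begin{quote}
For an integer $\kappa>2$ and $0<\eps<1$, a randomized PRAM algorithm computes with high probability a $(1+\eps,h)$-hopset with $h=(\kappa/\eps)^{O(\kappa)}$ and $\tO(n^{1+1/(2^\kappa-1)})$ edges, in time $(\log n/\eps)^{O(\kappa)}$ and work $\tO(mn^{1/\kappa})$.
\end{quote}
Our conventions here are those of the parallel algorithm in \cite{EGN}. Work bounds suppress factors that are polylogarithmic for fixed $k$ and $\eps$, such as $h$. The output consists of the estimates $\hat d$, which are lengths of paths in an emulator augmented by a hopset.

\begin{theorem}\label{thm:pram}
For every integer $k\ge3$ and every $0<\eps<1$, a randomized PRAM algorithm computes with high probability estimates satisfying (\ref{eq:goal}) on $S\times V$, with $\beta=(k/\eps)^{O(k)}$. It takes time $(\log n/\eps)^{O(k)}$ and work $\tO(mn^{1/k}+sn^{1+1/(2^k-1)})$.
\end{theorem}
\begin{proof}
We may assume that $k=O(\log n)$. Add to $G$ a hopset with $\kappa=2k$. The resulting graph has $\tO(mn^{1/(2k)})$ edges, and its $h$-hop distance $D$ satisfies $d\le D\le(1+\eps)d$. Take the capped numbers $b_i$ of Theorem~\ref{thm:eff}, with $\lambda=1$ and $\rho=1/(2k)$, so that $t=3k$.

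We replace the greedy scan by sampling. At level $i$, let $b=\lceil8b_i\ln n\rceil$. For $u\in A_i$, let $N(u)$ be the first $\min\{b,|A_i|\}$ vertices of $A_i$, ranked by $D(u,\cdot)$ and then by name. These sets are found by $h$ rounds of Bellman--Ford in which every vertex keeps its $b$ best distinct origins. The truncation is harmless for the same reason as in Lemma~\ref{lem:time}. With parallel sorting, a round takes polylogarithmic time and $\tO(mn^{1/k})$ work. Join $u$ in $H$ to each $v\in N(u)$ by an edge of weight $D(u,v)$.

If $|A_i|\le b$, put $A_{i+1}=\emptyset$. Otherwise form $A_{i+1}$ from $\lfloor|A_i|/b_i\rfloor$ independent uniform samples of $A_i$. A given $N(u)$ is missed with probability at most $e^{-b/(2b_i)}\le n^{-4}$, so we may assume that none is missed. Since $|A_{i+1}|\le|A_i|/b_i$ still holds, we have $A_t=\emptyset$, and $H$ has $\tO(n^{1+1/(2^k-1)})$ edges.

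Now call $u,v$ a gap only if $d_H(u,v)>(1+\eps)d(u,v)$. If $u,v\in A_i$ form a gap, then $v\notin N(u)$. So there is $u'\in N(u)\cap A_{i+1}$, and
\[
d(u,u')\le D(u,u')\le D(u,v)\le3d(u,v).
\]
The pair $u,u'$ is not a gap, so Lemma~\ref{lem:gap} holds again. The argument of Section~\ref{sec:emu} applies unchanged, except that a route without gaps now gives $d_H(x,y)\le(1+\eps)|Q|$.

Finally, add to $H$ a hopset with $\kappa=2k$. This takes $\tO(n^{1+1/k})$ work, because $2^k-1\ge2k$. Run $h$ rounds of Bellman--Ford in this graph from every source in parallel. The multiplicative stretch is $(1+\eps)^3\le1+7\eps$, and rescaling $\eps$ completes the proof.
\end{proof}

\appendix

\section{A Smaller Additive Term}\label{app}

Lemma~\ref{lem:stretch} divides $\eps$ evenly among $t$ levels, which puts $t$ in the base of $\beta$. A somewhat longer analysis of the same graph avoids this loss. We are not aware of the resulting bound in the literature.

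Let $H$ be either graph of Section~\ref{sec:const}, with $A_t=\emptyset$ and $t\ge2$. Write $a_i(u)=d(u,A_i)$, so that $a_0=0$ and $a_t=\infty$. Define the {\em error} $\Delta(u,v)=d_H(u,v)-d(u,v)$, which is subadditive along a shortest path. For every finite $R$,
\begin{equation}\label{eq:jump}
d(u,v),\,a_i(u),\,a_i(v)\le R\ \text{ and }\ a_{i+1}(u)>10R\quad\Longrightarrow\quad\Delta(u,v)\le2a_i(u)+2a_i(v).
\end{equation}
Indeed, the roots of $u$ and $v$ in $F_i$ are within distance $3R$. If they formed a gap, Lemma~\ref{lem:gap} would give $a_{i+1}(u)\le R+9R$. So we may travel through them.

Fix $x,y$, the shortest path $P$ that defines $W(x,y)$, and any $W>W(x,y)$. Let $U=30^{t-1}W$. The first lemma is a version of the jumping argument of \cite{EGN,NS22}.

\begin{lemma}\label{lem:rough}
All $u,v$ on $P$ satisfy $\Delta(u,v)\le8d(u,v)+8U$.
\end{lemma}
\begin{proof}
Let $i\ge0$ be least with $a_{i+1}(u)>30^{i+1}W$, and let $L=30^iW$. Then $a_i(u)\le L\le U$. Walk from $u$ towards $v$, and let $z$ be the first vertex with $d(u,z)\ge L$, or $z=v$ if there is none. Then $d(u,z)\le2L$ and $a_i(z)\le3L$, so (\ref{eq:jump}) with $R=3L$ gives $\Delta(u,z)\le8L$. Continue from $z$ until $v$ is reached. Every jump but the last has error at most $8$ times its length, and the last has error at most $8U$.
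\end{proof}

Scale the weights so that $24U=1$. Cut $P$ into $M\le24d(x,y)+1$ {\em pieces}, ending each piece as soon as its length reaches $U$. A piece has length at most $2U\le1$, and by Lemma~\ref{lem:rough} its ends have error at most $1$.

\begin{lemma}\label{lem:fine}
Let $1\le i<t$ and $K=176$. Suppose that a subpath of $P$ consists of $\ell\ge1$ pieces, and that $a_{i+1}>10\ell$ at all of its vertices. Then its ends have error at most $K\ell^{1-1/i}$.
\end{lemma}
\begin{proof}
We use induction on $i$, and then on $\ell$. Put $g=\ell^{1-1/i}\ge1$. The error is at most $\ell$, so assume that $Kg<\ell$. If $a_i\le Kg/4=44g$ at both ends, apply (\ref{eq:jump}) with $R=\ell$.

Otherwise $a_i>44g$ at one end. Split off the $p=\lceil3g\rceil\le4g<\ell$ pieces at that end. On them we have $a_i>44g-p\ge10p$. If $i=1$, their error is zero by (\ref{eq:jump}) at level $0$. If $i>1$, then by induction their error is at most
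\[
Kp\cdot p^{-1/(i-1)}\le Kp\cdot3^{-1/(i-1)}\ell^{-1/i}\le Kp\,(1-1/i)\,\ell^{-1/i},
\]
because $(1-1/i)^{i-1}\ge1/3$. By induction on $\ell$ and concavity, the remaining pieces have error at most
\[
K(\ell-p)^{1-1/i}\le K\ell^{1-1/i}-Kp\,(1-1/i)\,\ell^{-1/i}.
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{theorem}\label{thm:better}
There is an absolute constant $C$ such that, for all $0<\eps<1$, the distances in $H$ satisfy (\ref{eq:goal}) with $\beta=C(C/\eps)^{t-2}$. Consequently, Theorems~\ref{thm:emu} and~\ref{thm:span} hold with $\beta=C(C/\eps)^{k-2}$, and Theorem~\ref{thm:main} holds with $\beta=(2/\eps)^{O(k)}$.
\end{theorem}
\begin{proof}
Assume that $x\ne y$, and apply Lemma~\ref{lem:fine} to all of $P$ with $i=t-1$. Comparing $M$ with $(24K/\eps)^{t-1}$ gives
\[
\Delta(x,y)\le KM^{1-1/(t-1)}\le\frac{\eps M}{24}+K\Big(\frac{24K}{\eps}\Big)^{t-2}\le\eps\,d(x,y)+1+K\Big(\frac{24K}{\eps}\Big)^{t-2}.
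\]
The unit of length is $24\cdot30^{t-1}W$. Undo the scaling, and let $W$ decrease to $W(x,y)$.
\end{proof}

\end{document}
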